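# Unordered joins of finite families via the infinite torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The join of finitely many spaces does not depend on the order of the factors. In homotopy type theory, this should mean that the join can be indexed by an arbitrary finite type. The evident definition needs constructors of unbounded dimension, and so meets the problem of infinite objects. Ljungström and Wärn asked whether a general definition exists. We show that it does, using only univalence and pushouts. We prove that the resulting operation is unique, that it satisfies generalised associativity together with its pentagon law, and that it satisfies a Fubini theorem for all finite index types. We also obtain unordered smash products of all arities. The method is to write every type as a sequential colimit of fibres of certain families, whose joins are characterised by a universal property that mentions no ordering. These families come from a fixed point theorem for the infinite torus.

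## I. Introduction

In homotopy type theory (HoTT), a construction on $n$ inputs is coherently symmetric when it can be indexed by any type which is *merely* equivalent to $\{0,\dots,n-1\}$. Sums and products have this property, as they are given by $\Sigma$ and $\Pi$. For higher inductive types the matter is much less clear.

The basic example is the join. Classically, the join of a finite family $(A_x)_{x\in X}$ is the homotopy colimit of the products $\prod_{x\in S}A_x$ over the non-empty subsets $S\subseteq X$. For each numeral $n=|X|$ one can write this colimit down, but the expression grows with $n$. Turning such a sequence of expressions into one term is an instance of the *problem of infinite objects* [3]. Iterating the binary join does give one term, but it needs an ordering of $X$. Since the universe is not truncated, there is no general way to remove that choice with finitely many coherences.

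Ljungström and Wärn [1] met this problem when proving the properties of Brunerie's Steenrod squares [4]. They define the unordered join for two-element types. Their main technical result is a function
$$\bigstar_{x:X}\bigstar_{y:Y}A_{x,y}\to\bigstar_{y:Y}\bigstar_{x:X}A_{x,y}\qquad(|X|=|Y|=2),$$
obtained by a difficult calculation and not shown to be an equivalence. They observe that it would follow from a join for all finite types satisfying generalised associativity. They ask whether such a join can be defined, and whether results of this kind have systematic proofs.

Related work also proceeds one arity at a time, or else extends the type theory. Symmetric products have been treated in arities two and three [5], [6]. Ljungström [7] proves the pentagon and hexagon laws for the binary smash product. Internal parametricity [8] and two-level type theory [9] give uniform methods by adding new rules. To our knowledge, no construction of the unordered join for variable $n$ has appeared in ordinary HoTT.

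We answer both questions of [1]. Below, a map is called *natural* if it commutes up to homotopy with the actions on maps and with the vertex maps.

**Theorem 1 (The unordered join).** *In HoTT one can define, as a function of a finite type $X$ and a family $A:X\to\mathcal U$, a type $\bigstar_{x:X}A_x:\mathcal U$. It is functorial in $A$, has vertex maps $A_x\to\bigstar_{x:X}A_x$, and has the following properties.*

- **(J)** *For each enumeration $x_1,\dots,x_n$ of $X$, there is a natural equivalence $\bigstar_{x:X}A_x\simeq A_{x_1}*\cdots*A_{x_n}$.*
- **(U)** *Between any two operations satisfying (J) there is a natural equivalence, and every natural map between them is homotopic to it.*
- **(A)** *For each family of finite types $Y_x$ over $X$, there is a natural equivalence*
$$\bigstar_{(x,y):\sum_xY_x}A_{x,y}\simeq\bigstar_{x:X}\bigstar_{y:Y_x}A_{x,y}.$$
- **(P)** *The two equivalences $\bigstar_{(x,y,z)}A_{x,y,z}\simeq\bigstar_x\bigstar_y\bigstar_zA_{x,y,z}$ obtained by using (A) twice are homotopic.*
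- **(F)** *For all finite $X$ and $Y$, there is a natural equivalence*
$$\bigstar_{x:X}\bigstar_{y:Y}A_{x,y}\simeq\bigstar_{y:Y}\bigstar_{x:X}A_{x,y}.$$

All these equivalences and homotopies are functions of the finite types involved, and so are coherently equivariant. The types $A_x$ are arbitrary. We use no choice, excluded middle, resizing or Whitehead principle.

The proof follows a familiar strategy [10]: make the type of solutions a proposition, so that an ordering may be chosen when constructing one. A single join has too many automorphisms for this. We therefore place each $A_x$ in a family of larger types, in which every point has a large group of symmetries. Maps of joins which respect these symmetries turn out to be determined by their values on vertices. The join of the original types is then recovered as a sequential colimit.

The key step says that certain homotopy fixed points of the group $\bigoplus_{\mathbb N}\mathbb Z$ are unique. It is an elementary analogue of the Sullivan conjecture [11], which we do not use. The idea of studying $A$ through its joins with sets appears in Goodwillie's calculus [12], and our final colimit is in the spirit of Shulman's splitting of idempotents [13].

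### A. Contributions and outline

Section II makes the terms in Theorem 1 precise. Section III proves the theorem, assuming that every type has a resolution by what we call rigid frames. Section IV, the technical core of the paper, constructs these resolutions. Section V gives applications to smash products and cup products, and Section VI lists open problems.

### B. Notation and basic definitions

We work informally in the type theory of the HoTT book [2]. The only higher inductive types needed are pushouts and those definable from them: the circle, sequential colimits and propositional truncation. Existence statements are untruncated unless we say "merely". We write $\sim$ for homotopy and $\mathrm{pt}$ for basepoints.

*Finite types.* A type is finite if it is merely equivalent to $\{0,\dots,n-1\}$ for some $n$. Finite types have decidable equality and satisfy finite choice.

*Joins.* The join $A*B$ has constructors $\mathsf{inl}$, $\mathsf{inr}$ and $\mathsf{push}(a,b):\mathsf{inl}\,a=\mathsf{inr}\,b$. It is associative and commutative with unit $\varnothing$, by equivalences which commute with the inclusions of the factors [14, §1.8]. It is contractible if either factor is. The suspension $\mathrm{Susp}\,A$ has constructors $\mathsf N$, $\mathsf S$ and $\mathsf{merid}$.

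*Sequential colimits.* For a sequence of maps $h:E_m\to E_{m+1}$, we write $\iota_m:E_m\to\operatorname{colim}E$ for the inclusions. A *ladder* between sequences consists of maps $E_m\to E'_m$ with commuting squares. It is an *eventual equivalence* if it induces an equivalence on colimits. We use the following results of Sojakova, van Doorn and Rijke [15].

- **(S1)** Given families $P_m$ over $E_m$ and maps $P_m(e)\to P_{m+1}(he)$, the fibre of $\operatorname{colim}_m\sum_eP_m(e)\to\operatorname{colim}E$ over $\iota_m e$ is the colimit of $P_m(e)\to P_{m+1}(he)\to\cdots$.
- **(S2)** The type $\iota_me=\iota_me'$ is the colimit of $(e=e')\to(he=he')\to\cdots$. In particular, a sequential colimit of sets is a set.

Sequential colimits thus commute with binary products. They also commute with pushouts and with sums over a fixed type. Hence:

- **(S3)** The comparison map $\operatorname{colim}(E_m*E'_m)\to(\operatorname{colim}E)*(\operatorname{colim}E')$ is an equivalence.

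## II. Operations and joins

Throughout, $X$ is a finite type.

**Definition 2.** A *weak $X$-ary operation* $\Phi$ consists of

- a type $\Phi(A):\mathcal U$ and *vertex maps* $v_x:A_x\to\Phi(A)$, for each $A:X\to\mathcal U$;
- a map $\Phi(f):\Phi(A)\to\Phi(A')$ and homotopies $\Phi(f)\circ v_x\sim v_x\circ f_x$, for each $f:\prod_x(A_x\to A'_x)$.

An *operation* has in addition homotopies $\Phi(\mathrm{id})\sim\mathrm{id}$ and $\Phi(g\circ f)\sim\Phi(g)\circ\Phi(f)$, the *functor laws*.

A *natural map* $\alpha:\Phi\to\Psi$ consists of maps $\alpha_A:\Phi(A)\to\Psi(A)$ with homotopies $\alpha_A\circ v_x\sim v_x$ and $\alpha_{A'}\circ\Phi(f)\sim\Psi(f)\circ\alpha_A$. It is a *natural equivalence* if every $\alpha_A$ is an equivalence.

No coherence between these homotopies is required. Natural maps compose, and natural equivalences have natural inverses.

A *bracketing* of $X$ is a binary tree whose leaves are labelled by $\varnothing$ or by elements of $X$, each element occurring exactly once. Reading the nodes as binary joins, a bracketing $\beta$ defines an operation $O_\beta$.

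**Definition 3.** A (weak) operation $\Phi$ is a (*weak*) *join* if there merely exist a bracketing $\beta$ and a natural equivalence $O_\beta\to\Phi$.

**Example 4.** For a two-element type $X$, the unordered join of [1] is the pushout of
$$\textstyle\sum_xA_x\leftarrow X\times\prod_xA_x\to\prod_xA_x.$$
It is an operation in the evident way. For $X=\{0,1\}$, it is obtained from $A_0*A_1$ by subdividing each path $\mathsf{push}(a_0,a_1)$ in two. The subdivision equivalence is natural by pushout induction, so this operation is a join.

Given an $X$-ary operation $\Phi$ and $Y_x$-ary operations $\Psi_x$, define an operation of arity $\sum_xY_x$ by
$$(\Phi\circ\Psi)(A):=\Phi\big(x\mapsto\Psi_x(y\mapsto A_{x,y})\big),$$
with vertex maps $v_x\circ v_y$. Natural maps $\Phi\to\Phi'$ and $\Psi_x\to\Psi'_x$ induce natural maps of composites; for the latter we use the functor laws of $\Phi$.

**Lemma 5.** *If $\Phi$ and all the $\Psi_x$ are joins, then so is $\Phi\circ\Psi$.*

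*Proof.* The claim is a proposition. By finite choice, we may assume given natural equivalences $O_\beta\to\Phi$ and $O_{\beta_x}\to\Psi_x$. They induce a natural equivalence to $\Phi\circ\Psi$ from the operation of the tree obtained by grafting each $\beta_x$ onto the leaf $x$ of $\beta$. ∎

## III. The unordered join

The next definition depends on a type $T$, which will be the infinite torus.

**Definition 6.** A *frame* $\mathbf F$ consists of a type $A$, a pointed type $B$ and a map $e:A\times T\to B$. We write $\mathbf F(b)$ for the fibre of $e$ over $b$. The frame is *rigid* if, for every $a:A$ and every merely inhabited type $Y$, the type
$$\prod_{t:T}\big(\mathbf F(e(a,t))*Y\big)$$
is contractible.

A *morphism* $m:\mathbf F\to\mathbf F'$ consists of a map $f:A\to A'$, a pointed map $m:B\to B'$ and a homotopy $m\circ e\sim e'\circ(f\times\mathrm{id})$.

A morphism induces maps $m_b:\mathbf F(b)\to\mathbf F'(mb)$, which respect identities and composition up to homotopy. In particular, it induces $m_{\mathrm{pt}}:\mathbf F(\mathrm{pt})\to\mathbf F'(\mathrm{pt})$.

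**Theorem 7 (Rigid resolutions).** *There is a type $T$ for which one can assign*

- *to each type $A$, a sequence of rigid frames $\mathbf R^0A\to\mathbf R^1A\to\cdots$ and a map $i:A\to\mathbf R^0A(\mathrm{pt})$;*
- *to each map $f:A\to A'$, morphisms $\mathbf R^jf:\mathbf R^jA\to\mathbf R^jA'$;*

*in such a way that the following hold.*

1. *Up to paths between morphisms, the $\mathbf R^jf$ commute with the morphisms of the sequences, and $\mathbf R^0$ preserves identities and composition.*
2. *$(\mathbf R^0f)_{\mathrm{pt}}\circ i\sim i\circ f$.*
3. *The map $\iota_0\circ i:A\to\operatorname{colim}_j\mathbf R^jA(\mathrm{pt})$ is an equivalence.*

This theorem concerns one type at a time and does not mention $X$. We postpone its proof to Section IV and first deduce Theorem 1.

### A. Joins of rigid frames

Let $\mathbf F$ be an $X$-indexed tuple of rigid frames $\mathbf F_x=(A_x,B_x,e_x)$. Put $B:=\prod_xB_x$. For $b:B$, write $\mathbf F(b)$ for the tuple of types $x\mapsto\mathbf F_x(b_x)$.

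A *marked family* is a family $Z:B\to\mathcal U$ with maps $v_x:\mathbf F_x(b_x)\to Z(b)$ for all $b$ and $x$. A *marked map* is a fibrewise map $g$ with homotopies $g\circ v_x\sim v_x$. Every weak operation $\Phi$ gives a marked family $\Phi\mathbf F:b\mapsto\Phi(\mathbf F(b))$.

Given $x:X$, $a:A_x$ and $b':\prod_{y\neq x}B_y$, the associated *slice* is the map
$$\ell:T\to B,\qquad \ell(t):=b'[x\mapsto e_x(a,t)].$$
It is *occupied* if there merely exist $y\ne x$ and a point of $\mathbf F_y(b'_y)$.

**Definition 8.** A marked family $Z$ is *null* if $\prod_{t:T}Z(\ell(t))$ is contractible for every occupied slice $\ell$. It is *universal* if it is null and, for every null marked family $Z'$, the type of marked maps $Z\to Z'$ is contractible.

Universality is a proposition, and its definition uses no ordering of $X$.

**Proposition 9.** *If $\Phi$ is a weak join, then $\Phi\mathbf F$ is universal.*

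*Proof.* By univalence, universality is invariant under marked equivalences. As it is a proposition, we may assume that $\Phi=O_\beta$. By the associativity, commutativity and unit laws of the join, we may replace $\beta$ by any other bracketing.

To prove nullity, take an occupied slice in the direction $x$, and choose a bracketing with $x$ as its outermost factor. Along the slice, the family is then $t\mapsto\mathbf F_x(e_x(a,t))*Y$, where $Y$ is a join of the types $\mathbf F_y(b'_y)$. The type $Y$ is independent of $t$, and merely inhabited because the slice is occupied. So the type of sections is contractible by rigidity.

Now let $Z'$ be null. For a family $P$ over $B$, write $[P]:=\prod_b(P(b)\to Z'(b))$. Enumerate $X$ as $x_1,\dots,x_n$, and put
$$P_0(b):=\varnothing,\qquad P_k(b):=\mathbf F_{x_k}(b_{x_k})*P_{k-1}(b).$$
By the universal property of the join, $[P_k]$ is the pullback of
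$$[\mathbf F_{x_k}]\to[\mathbf F_{x_k}\times P_{k-1}]\leftarrow[P_{k-1}].$$
The family $P_{k-1}$ does not depend on the coordinate $x_k$, and the total space of $\mathbf F_{x_k}$ over $B_{x_k}$ is $A_{x_k}\times T$. The middle type is therefore equivalent to
$$\prod_{b'}\ \prod_{p:P_{k-1}(b')}\ \prod_{a:A_{x_k}}\ \prod_{t:T}Z'\big(b'[x_k\mapsto e_{x_k}(a,t)]\big).$$
A point $p$ shows that the slice in question is occupied. So the innermost product is contractible, and hence so is the whole type.

Thus restriction is an equivalence $[P_k]\simeq[\mathbf F_{x_k}]\times[P_{k-1}]$. By induction, restriction along the vertex maps is an equivalence $[P_n]\simeq\prod_x[\mathbf F_x]$. Its fibre over the marking of $Z'$ is the type of marked maps $P_n\to Z'$, which is therefore contractible. ∎

**Corollary 10.** *The type of universal marked families is contractible.*

*Proof.* Two universal families admit marked maps in both directions, which are mutually inverse by uniqueness. By univalence the families are equal. So the type is a proposition, and to inhabit it we may choose an enumeration of $X$ and apply Proposition 9 to some $O_\beta$. ∎

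This is the step which removes the ordering. Write $Z_{\mathbf F}$ for the universal family, and put $|\mathbf F|:=Z_{\mathbf F}(\mathrm{pt})$. For a weak join $\Phi$, the unique marked map $\Phi\mathbf F\to Z_{\mathbf F}$ is an equivalence. We denote its value at the basepoint by
$$\theta^\Phi:\Phi(\mathbf F(\mathrm{pt}))\simeq|\mathbf F|.$$

**Lemma 11.** *A tuple of morphisms $m:\mathbf F\to\mathbf F'$ of rigid frames induces a map $|m|:|\mathbf F|\to|\mathbf F'|$ with $|m|\circ v_x\sim v_x\circ(m_x)_{\mathrm{pt}}$. Moreover:*

1. *$|\mathrm{id}|\sim\mathrm{id}$ and $|m'\circ m|\sim|m'|\circ|m|$;*
2. *$|m|\circ\theta^\Phi\sim\theta^\Phi\circ\Phi(m_{\mathrm{pt}})$ for every weak join $\Phi$;*
3. *$\theta^\Psi\circ\alpha\sim\theta^\Phi$ for every natural map $\alpha:\Phi\to\Psi$ of weak joins.*

*Proof.* The map $m:B\to B'$ takes occupied slices to occupied slices, up to homotopy. So $Z_{\mathbf F'}\circ m$, marked by the maps $v_x\circ(m_x)_{b_x}$, is null. There is thus a unique marked map $Z_{\mathbf F}\to Z_{\mathbf F'}\circ m$. We define $|m|$ by evaluating it at the basepoint and transporting along $m(\mathrm{pt})=\mathrm{pt}$.

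For the three claims, path induction lets us assume that the morphisms preserve basepoints strictly. In each claim, both sides are then the values at the basepoint of marked maps from one universal family to one null family. These marked maps are equal. ∎

### B. Proving the main theorem

For $A:X\to\mathcal U$, write $\mathbf R^jA$ for the tuple $x\mapsto\mathbf R^j(A_x)$.

**Definition 12 (The unordered join).** We set
$$\bigstar_{x:X}A_x:=J_X(A):=\operatorname{colim}_j|\mathbf R^jA|.$$
Its vertex maps are $\iota_0\circ v_x\circ i$. The map $J_X(f)$ is induced by the maps $|\mathbf R^jf|$, which form a ladder by Theorem 7(1) and Lemma 11(1).

By construction,
$$J_X(f)\circ\iota_0\sim\iota_0\circ|\mathbf R^0f|.\tag{1}$$
Together with Theorem 7(2), this shows that $J_X(f)$ commutes with the vertex maps. So $J_X$ is a weak operation. For any weak join $\Phi$, put
$$u^\Phi_A:=\iota_0\circ\theta^\Phi\circ\Phi(i):\Phi(A)\to J_X(A).$$

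**Lemma 13.** *For a weak join $\Phi$, each $u^\Phi_A$ is an equivalence. If $\Phi$ is a join, then $u^\Phi$ is natural.*

*Proof.* By Lemma 11(2), the equivalences $\theta^\Phi$ form a ladder. For the first claim, it therefore suffices to show that
$$\iota_0\circ\Phi(i):\Phi(A)\to\operatorname{colim}_j\Phi(\mathbf R^jA(\mathrm{pt}))$$
is an equivalence. This is a proposition, and it is invariant under natural equivalences, so we may take $\Phi=O_\beta$. We induct on $\beta$. A leaf $\varnothing$ is trivial, a leaf $x$ is Theorem 7(3), and a node is handled by (S3).

The map $u^\Phi$ commutes with the vertex maps because $\Phi(i)$ and $\theta^\Phi$ do. If $\Phi$ satisfies the functor laws, then (1), Lemma 11(2) and Theorem 7(2) give
$$J_X(f)\circ u^\Phi_A\sim\iota_0\circ\theta^\Phi\circ\Phi((\mathbf R^0f)_{\mathrm{pt}})\circ\Phi(i)\sim u^\Phi_{A'}\circ\Phi(f).$$
∎

**Proposition 14.** *$J_X$ is a join.*

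*Proof.* A bracketing $\beta$ merely exists, and $u^{O_\beta}$ is a natural equivalence. So $J_X$ is a weak join.

It remains to construct the functor laws, without an ordering. Apply Lemma 13 to $\Phi=J_X$ itself. The equivalence $u^{J_X}_A$ factors through $\iota_0:|\mathbf R^0A|\to J_X(A)$, so $\iota_0$ has a section. It thus suffices to prove the functor laws after precomposing with $\iota_0$. There they follow from (1), Theorem 7(1) and Lemma 11(1). ∎

**Proposition 15.** *For any two $X$-ary joins $\Phi$ and $\Psi$, the map $(u^\Psi)^{-1}\circ u^\Phi$ is a natural equivalence. Every natural map $\alpha:\Phi\to\Psi$ is homotopic to it.*

*Proof.* The first claim is Lemma 13. For the second, naturality of $\alpha$ and Lemma 11(3) give
$$u^\Psi\circ\alpha=\iota_0\circ\theta^\Psi\circ\Psi(i)\circ\alpha\sim\iota_0\circ\theta^\Psi\circ\alpha\circ\Phi(i)\sim u^\Phi.$$
∎

*Proof of Theorem 1.* Properties (J) and (U) follow from Propositions 14 and 15. By Lemma 5, both sides of (A) are joins of arity $\sum_xY_x$. Likewise both sides of (F) are joins of arity $X\times Y$, after reindexing along $X\times Y\simeq Y\times X$. So Proposition 15 gives (A) and (F). Finally, the two maps in (P) are built from natural maps by reindexing, substitution and composition. They are therefore natural maps between the same two joins, and so are homotopic. ∎

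The same argument shows that every diagram of natural maps between joins commutes up to homotopy. This covers the unit and hexagon laws. By Example 4, we also obtain a Fubini *equivalence* for the higher inductive types of [1].

**Remark 16.** In the interpretation of HoTT in an $\infty$-topos [16], the classical colimit over non-empty subsets is stable under base change, and so defines a join. By Proposition 15, $J_X$ agrees with it as a function of $X$. The symmetric group actions we obtain are thus the usual ones.

## IV. Rigid frames and the infinite torus

It remains to prove Theorem 7. Until the last subsection, fix types $A$ and $Y$ with points $a_0:A$ and $y_0:Y$. For a type $G$, put
$$Q(G):=\sum_{a:A}\big(\mathsf{inl}\,a=_{A*G}\mathsf{inl}\,a_0\big),\qquad M(G):=Q(G)*Y.$$
A map $g:G\to G'$ acts on $Q$ by $\mathsf{ap}_{\mathrm{id}*g}$, and hence acts on $M$. These actions respect identities, composition and homotopies. So $M$ acts on ladders, one square at a time. Every $M(g)$ preserves the point $\mathsf{inr}\,y_0$.

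The main step is to show that a shift-invariant point of $M(\mathbb Z\times G)$ is equal to $\mathsf{inr}\,y_0$. We shall see that such a point comes from each of the two halves of $\mathbb Z$, and that this forces it to be trivial.

### A. Sections over the circle

**Lemma 17.** *$M$ preserves eventual equivalences.*

*Proof.* Let $G_m\to G'_m$ be an eventual equivalence. By (S3), so is $A*G_m\to A*G'_m$. All maps in this ladder fix the points $\mathsf{inl}\,a$, and its squares are reflexivity at these points. By (S2), for each $a$ it induces an eventual equivalence on the path types $\mathsf{inl}\,a=\mathsf{inl}\,a_0$. Summing over $a$ gives the claim for $Q$, and (S3) gives it for $M$. ∎

**Lemma 18.** *Let $h:E\to E$, $\tau:W\to W$ and $c:E\to W$ be maps with a homotopy $c\circ h\sim\tau\circ c$. Suppose that the ladder obtained by repeating this square is an eventual equivalence. Then there is a function*
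$$\prod_{w:W}\big((\tau w=w)\to\mathsf{fib}_c(w)\big).$$

*Proof.* Write $P(w):=\mathsf{fib}_c(w)$. The square gives maps $P(w)\to P(\tau w)$. By (S1), the colimit of $P(w)\to P(\tau w)\to P(\tau^2w)\to\cdots$ is contractible.

Suppose $p:\tau w=w$. Let $k:P(w)\to P(w)$ be the map $P(w)\to P(\tau w)$ followed by transport along $p$. The type of sequences of points $w_m$ starting at $w$, equipped with paths $\tau w_m=w_{m+1}$, is contractible. So the sequence $(\tau^mw,\mathsf{refl})$ is equal to the constant sequence $(w,p)$. Hence the colimit $P_\infty$ of $P(w)\xrightarrow kP(w)\xrightarrow k\cdots$ is contractible.

Now let $D:=\sum_{z:P(w)}(kz=z)$, with the endomap $\kappa(z,q):=(kz,\mathsf{ap}_kq)$. By (S1) and (S2), the fibre of $\operatorname{colim}(D,\kappa)\to P_\infty$ over $\iota_mz$ is the path type $\iota_m(kz)=\iota_mz$ of $P_\infty$. So $\operatorname{colim}(D,\kappa)$ is contractible.

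On the other hand, $\kappa\sim\mathrm{id}$. Indeed, use $q$ on the first component; the transport of $\mathsf{ap}_kq$ along $q$ is $(\mathsf{ap}_kq)^{-1}\cdot\mathsf{ap}_kq\cdot q=q$. Thus $\kappa$ is an equivalence and $D\simeq\operatorname{colim}(D,\kappa)$. The centre of contraction of $D$ gives a point of $P(w)$. ∎

The next lemma is where the point of $Y$ is needed.

**Lemma 19.** *Let $k_0,k_1:G\to G+G$ be the two inclusions. There is a map $\rho:M(G+G)\to M(G)$ with*
$$\rho\circ M(k_0)\sim\mathrm{const}_{\mathsf{inr}\,y_0}\qquad\text{and}\qquad\rho\circ M(k_1)\sim\mathrm{id}.$$

*Proof.* Write $Q:=Q(G)$ and $q_0:=(a_0,\mathsf{refl}):Q$. Let $\Lambda$ be the path type $\mathsf N=\mathsf S$ of $\mathrm{Susp}\,Q$.

We first construct $\lambda:Q(G+G)\to\Lambda$ such that
$$\lambda\circ Q(k_0)\sim\mathrm{const}_{\mathsf{merid}\,q_0},\qquad\lambda\circ Q(k_1)\sim\mathsf{merid}.\tag{2}$$
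For $w:A*G$, let $P(w)$ be the fibre of $\mathsf{inl}$ over $w$, so that $P(\mathsf{inl}\,a_0)=Q$. Identify $\mathsf{inl}$ with the projection $\sum_wP(w)\to A*G$. The type $A*(G+G)$ is the pushout of two copies of $A*G$ along $A$. Since $\Sigma$ commutes with pushouts,
$$A*(G+G)\simeq\sum_{w:A*G}\mathrm{Susp}\,P(w).$$
Here the two copies are included by $w\mapsto(w,\mathsf N)$ and $w\mapsto(w,\mathsf S)$, and they are glued by $\mathsf{merid}$. Computed through the first copy, the inclusion of $A$ is $(w,q)\mapsto(w,\mathsf N)$. Taking its fibre over $(\mathsf{inl}\,a_0,\mathsf N)$ gives
$$Q(G+G)\simeq Q\times(\mathsf N=\mathsf N).$$
Under this equivalence, $Q(k_0)$ sends $q$ to $(q,\mathsf{refl})$. For the second copy we must conjugate by the gluing paths, so $Q(k_1)$ sends $q$ to $(q,\mathsf{merid}\,q\cdot(\mathsf{merid}\,q_0)^{-1})$. Hence $\lambda(q,\omega):=\omega\cdot\mathsf{merid}\,q_0$ satisfies (2).

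Next we construct a retraction $\varepsilon:\Lambda*Y\to Q*Y$ of $\mathsf{merid}*\mathrm{id}$. It is a variant of the counit of the suspension–loop adjunction. For $y:Y$, define $\chi_y:\mathrm{Susp}\,Q\to Q*Y$ by
$$\mathsf N\mapsto\mathsf{inr}\,y_0,\qquad\mathsf S\mapsto\mathsf{inr}\,y,\qquad\mathsf{merid}\,q\mapsto\mathsf{push}(q,y_0)^{-1}\cdot\mathsf{push}(q,y).$$
Then define $\varepsilon$ by
$$\mathsf{inl}\,\omega\mapsto\mathsf{inr}\,y_0,\qquad\mathsf{inr}\,y\mapsto\mathsf{inr}\,y,\qquad\mathsf{push}(\omega,y)\mapsto\mathsf{ap}_{\chi_y}\omega.$$
A homotopy $\mathrm{id}\sim\varepsilon\circ(\mathsf{merid}*\mathrm{id})$ is given by $\mathsf{push}(q,y_0)$ at $\mathsf{inl}\,q$ and by $\mathsf{refl}$ at $\mathsf{inr}\,y$. Over $\mathsf{push}(q,y)$, the required square is the cancellation
$$\mathsf{push}(q,y)=\mathsf{push}(q,y_0)\cdot\mathsf{push}(q,y_0)^{-1}\cdot\mathsf{push}(q,y).$$

Put $\rho:=\varepsilon\circ(\lambda*\mathrm{id})$. By (2), we have $\rho\circ M(k_1)\sim\mathrm{id}$, while $\rho\circ M(k_0)$ factors through the contractible type $1*Y$. The latter map is thus constant at its value on $\mathsf{inr}\,y_0$, which is $\mathsf{inr}\,y_0$. ∎

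Let $C:S^1\to\mathcal U$ be the universal cover. Thus $C(\mathsf{base})=\mathbb Z$, transport along $\mathsf{loop}$ is the successor, and $C(z)\simeq(\mathsf{base}=z)$ [2, §8.1].

**Proposition 20.** *For every type $G$ and every $s:\prod_{z:S^1}M(C(z)\times G)$, there is a path $s(\mathsf{base})=\mathsf{inr}\,y_0$.*

*Proof.* Put $w:=s(\mathsf{base})$, and let $\sigma(n,g):=(n+1,g)$ on $\mathbb Z\times G$. By path induction, transport in the family $M(C(z)\times G)$ is $M$ applied to transport in $C(z)\times G$. So the action of $s$ on $\mathsf{loop}$ and on its inverse gives paths $M(\sigma)w=w$ and $M(\sigma^{-1})w=w$.

Put $G':=\mathbb N\times G$, and define $k_0,k_1:G'\to\mathbb Z\times G$ by
$$k_0(n,g):=(n,g),\qquad k_1(n,g):=(-1-n,g).$$
These maps intertwine the successor on $G'$ with $\sigma$ and with $\sigma^{-1}$, respectively. Both ladders are eventual equivalences, since the colimit of $\mathbb N$ along the successor is $\mathbb Z$. Lemmas 17 and 18 therefore give points $w_0,w_1:M(G')$ with
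$$M(k_0)w_0=w=M(k_1)w_1.$$
The maps $k_0$ and $k_1$ identify $\mathbb Z\times G$ with $G'+G'$. Applying the map $\rho$ of Lemma 19 yields $\mathsf{inr}\,y_0=w_1$. Hence $w=M(k_1)(\mathsf{inr}\,y_0)=\mathsf{inr}\,y_0$. ∎

The path just constructed is a function of $G$ and $s$. We need no further property of it.

### B. Sections over the infinite torus

Let $T_k:=(S^1)^k$. Let $T$ be the colimit of the maps $T_k\to T_{k+1}$ which append $\mathsf{base}$, pointed by the image of $T_0$. Products commute with sequential colimits, so splitting off the first $k$ coordinates gives a pointed equivalence
$$T\simeq T_k\times T,\qquad\iota_{k+m}(t,t')\mapsto(t,\iota_mt').\tag{3}$$
Let $\mathrm{sh}:T\to T$ be the second component of (3) for $k=1$. Define families over $T$ by
$$L^j(t):=(\mathrm{sh}^j\,\mathrm{pt}=\mathrm{sh}^j\,t),$$
with maps $\mathsf{ap}_{\mathrm{sh}}:L^j(t)\to L^{j+1}(t)$.

**Proposition 21.** *For every $j$, the type $\prod_{t:T}M(L^j(t))$ is contractible.*

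*Proof.* First let $j=0$. By the universal property of $T$, the type in question is the limit of the tower
$$\Gamma_k:=\prod_{t:T_k}M(L^0(\iota_kt)).$$
Up to transport, the map $\Gamma_{k+1}\to\Gamma_k$ sends $s$ to $t\mapsto s(t,\mathsf{base})$. For $t:T_k$ and $z:S^1$, the equivalence (3) gives
$$L^0(\iota_{k+1}(t,z))\simeq C(z)\times G_t,\qquad G_t:=(\mathrm{pt}=_{T_k}t)\times\Omega T.$$
By Proposition 20 and function extensionality, each map $\Gamma_{k+1}\to\Gamma_k$ is homotopic to the constant map at a specified point $\gamma_k$. The limit is then equivalent to $\prod_k\sum_{s:\Gamma_k}(\gamma_k=s)$, which is contractible.

For any family $P$ over $T$, (3) gives
$$\textstyle\prod_tP(\mathrm{sh}\,t)\simeq\big(S^1\to\prod_tP(t)\big).$$
Since $\mathrm{sh}$ is pointed, $L^{j+1}\simeq L^j\circ\mathrm{sh}$. The general case follows by induction on $j$. ∎

**Lemma 22.** *The type $\operatorname{colim}_jL^j(\mathrm{pt})$ is contractible.*

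*Proof.* By (S2), $\Omega T$ is the set $\bigoplus_{\mathbb N}\mathbb Z$ of finitely supported integer sequences. Under $L^j(\mathrm{pt})\simeq\Omega T$, each map of the sequence deletes the first entry. So every element is eventually sent to zero. The colimit is thus a set with exactly one element. ∎

### C. Proving Theorem 7

*Proof of Theorem 7.* Let $A$ now be any type. We define $\mathbf R^jA$ to be the frame
$$e:A\times T\to\sum_{t:T}\big(A*L^j(t)\big),\qquad e(a,t):=(t,\mathsf{inl}\,a),$$
with basepoint $(\mathrm{pt},\mathsf{inr}\,\mathsf{refl})$. Since $e$ is a map over $T$, its fibre over $(t,w)$ is $\sum_{a:A}(\mathsf{inl}\,a=w)$. In particular, its fibre over $e(a_0,t)$ is $Q(L^j(t))$. Contractibility is a proposition, so in checking rigidity we may choose a point $y_0:Y$. Rigidity is then Proposition 21.

Suppose given a map $f:A\to A'$ and a fibrewise map $g:L^j\to L^{j'}$ which preserves $\mathsf{refl}$ at the basepoint judgmentally. They induce a morphism of frames
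$$(t,w)\mapsto(t,(f*g_t)w),$$
which commutes with $e$ and with the basepoints judgmentally. Taking $f=\mathrm{id}$ and $g=\mathsf{ap}_{\mathrm{sh}}$ gives the morphisms of the sequence. Taking $g=\mathrm{id}$ gives $\mathbf R^jf$.

The standard homotopies $\mathrm{id}*\mathrm{id}\sim\mathrm{id}$ and $(f'*g')\circ(f*g)\sim(f'\circ f)*(g'\circ g)$ are reflexivity on both point constructors. They therefore give paths between morphisms of frames. This proves part 1.

Define $i(a):=(a,\mathsf{push}(a,\mathsf{refl}))$. Part 2 is the computation rule of $f*\mathrm{id}$ on $\mathsf{push}$.

By Lemma 22 and (S3), the type $\operatorname{colim}_j(A*L^j(\mathrm{pt}))$ is contractible. By (S2), so is $\operatorname{colim}_j(\mathsf{inl}\,a=\mathsf{inr}\,\mathsf{refl})$ for each $a:A$. Summing over $a$, the first projection is an equivalence
$$\operatorname{colim}_j\mathbf R^jA(\mathrm{pt})\simeq A.$$
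Its composite with $\iota_0\circ i$ is the identity. This proves part 3. ∎

This completes the proof of Theorem 1.

## V. Unordered smash products and cup products

The unordered smash product of [4] and [1] can now be extended to all arities. For a family $P:B\to\mathcal U$, let $\mathrm{Th}(P)$ be the cofibre of the projection $\sum_bP(b)\to B$. A *map of families* $(B,P)\to(B',P')$ is a map $m:B\to B'$ with maps $P(b)\to P'(mb)$. We call it a *Thom equivalence* if it induces an equivalence on $\mathrm{Th}$.

Given families $P_x$ over $B_x$ for $x:X$, let $\boxtimes_xP_x$ be the family $b\mapsto\bigstar_xP_x(b_x)$ over $\prod_xB_x$. For a pointed type $D$, let $p_D$ be the family $d\mapsto(d=\mathrm{pt})$.

**Definition 23.** The *unordered smash product* of pointed types $D_x$ is
$$\bigwedge_{x:X}D_x:=\mathrm{Th}(\boxtimes_xp_{D_x}).$$

The total space of $\boxtimes_xp_{D_x}$ is the unordered fat wedge. For $X=\{0,1\}$ it is the usual wedge, so we recover the binary smash product.

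**Lemma 24.** *The construction $\boxtimes_{x:X}$ preserves Thom equivalences.*

*Proof.* The claim is a proposition. By (J), induction and symmetry, it suffices to show that $-\boxtimes P'$, formed with the binary join, preserves Thom equivalences.

Pointed maps $\mathrm{Th}(P)\to D$ correspond to elements of the pointed type
$$H(P;D):=\prod_b\sum_{d:D}\big(P(b)\to d=\mathrm{pt}\big).$$
So a map of families is a Thom equivalence exactly when it induces an equivalence on $H(-;D)$ for all $D$. Both $H(P\boxtimes P';D)$ and $H(P;H(P';D))$ unfold to
$$\prod_{b,b'}\ \sum_{d:D}\ \sum_{\gamma:P(b)\to d=\mathrm{pt}}\ \sum_{\gamma':P'(b')\to d=\mathrm{pt}}\ \prod_{q,q'}(\gamma q=\gamma'q'),$$
compatibly with precomposition in $(B,P)$. The claim follows. ∎

**Theorem 25.** *For a finite type $X$, finite types $Y_x$ and pointed types $D_{x,y}$, there is a pointed equivalence*
$$\bigwedge_{(x,y)}D_{x,y}\simeq\bigwedge_{x:X}\bigwedge_{y:Y_x}D_{x,y}$$
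*which commutes with the maps from $\prod_{x,y}D_{x,y}$. In particular, for enumerated $X$, the unordered smash product is the iterated binary one.*

*Proof.* For every $P$, the tautological map of families $(B,P)\to(\mathrm{Th}(P),p_{\mathrm{Th}(P)})$ is a Thom equivalence. Indeed, $H(p_E;D)$ is the type of pointed maps $E\to D$, so the induced map on $H(-;D)$ is the universal property of the cofibre. Applying (A), and then Lemma 24 to these maps for $P=\boxtimes_yp_{D_{x,y}}$, we get
$$\mathrm{Th}(\boxtimes_{(x,y)}p_{D_{x,y}})\simeq\mathrm{Th}(\boxtimes_x\boxtimes_yp_{D_{x,y}})\simeq\mathrm{Th}(\boxtimes_xp_{\bigwedge_yD_{x,y}}).$$
Both equivalences come from maps of families, and so commute with the maps from the product. ∎

We thus obtain the spheres $S^X:=\bigwedge_{x:X}S^1$ of all permutation representations, with $S^{X+Y}\simeq S^X\wedge S^Y$. We also obtain the extended powers of a pointed type $D$, uniformly in $n$, as the cofibres of the basepoint sections
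$$B\Sigma_n\to\sum_{X:B\Sigma_n}\bigwedge_{x:X}D.$$
Here $B\Sigma_n$ is the type of $n$-element types.

Finally, we return to the interchange law from which [1] derives the Cartan formula and the Adem relations. Write $K_n:=K(\mathbb Z/2,n)$.

**Corollary 26.** *For every finite $X$ and $n:X\to\mathbb N$, there is a map $\smile_{x:X}:\prod_xK_{n(x)}\to K_{\sum n}$ which is the iterated cup product for every enumeration of $X$. These maps satisfy*
$$\smile_{(x,y)}f(x,y)=\ \smile_{x:X}\ \smile_{y:Y_x}f(x,y).$$
*In particular, $\smile_{x:X}$ and $\smile_{y:Y}$ commute for all finite $X$ and $Y$.*

*Proof.* Put $N:=\sum n$. We claim that the pointed maps $\bigwedge_xK_{n(x)}\to K_N$ form a two-element set. This is a proposition, so we may enumerate $X$ and discard the factors $K_0=S^0$. The case $N=0$ is then clear. Otherwise, the smash product is $(N-1)$-connected with $\pi_N\cong\mathbb Z/2$ by [17], and pointed maps from it to $K_N$ correspond to homomorphisms on $\pi_N$ by [18].

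Define $\smile_{x:X}$ by restricting the unique non-constant pointed map to the product. The ordinary iterated cup product factors through the smash product. It is not identically zero, because $H^*(\mathbb RP^\infty;\mathbb Z/2)$ is polynomial [1]. So it agrees with $\smile_{x:X}$.

By Theorem 25, $\smile_x\smile_y$ is the restriction of a pointed map out of $\bigwedge_{(x,y)}K_{n(x,y)}$. Choosing enumerations shows that this map is non-constant. It is therefore the map defining $\smile_{(x,y)}$. ∎

## VI. Conclusions and Future Work

We have defined the join and the smash product of an arbitrary finite family of types in ordinary HoTT. For the join, this gives all the $E_\infty$-monoid data spelled out in [1], together with the next coherence law. Although the classical description has cells of unbounded dimension, the construction only manipulates paths of low dimension. The proofs have not been formalised; the main prerequisite would be the theory of sequential colimits of [15].

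We have not constructed the layers of the $E_\infty$-tower above (P), and we do not know how to express the whole tower internally. It is natural to ask whether Proposition 15 extends to each fixed layer, once operations are given correspondingly coherent functor laws.

One may also ask which other colimits of unbounded dimension can be rigidified in this way. Polyhedral products and the symmetric products of [5] are natural candidates. Our method makes no claim about semi-simplicial types: Lemma 19 depends on joining with an inhabited type, and we know of no substitute for this in a general diagram.
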